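\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Dig}{\text{\normalfont\scshape Cover-Digits}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\T}{^{\mathsf T}}
\title{On Which Graphs Is Cover Time Hard to Compute?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Treewidth decides. Consider a graph class that is closed under minors, closed
under topological minors, or defined by finitely many forbidden subgraphs. If
it has bounded treewidth, then $b$ bits of an expected random-walk cover time
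can be computed deterministically in time polynomial in $b$ and the number $n$
of vertices. Otherwise, computing $n$ bits is \#P-hard. On graphs of treewidth
$k$ our algorithm takes time $(n+b)^{O(k)}$, and this exponent is optimal under
the Exponential Time Hypothesis. A second algorithm handles all rational
irreducible Markov chains of bounded treewidth, including nonreversible chains
with exponentially large cover times. The exact value behaves differently from
its leading digits. Already for an unweighted tree with a single branch vertex,
the expected cover time can have a denominator with more than $2^{n^{1/3}}$
bits, and computing its numerator and denominator modulo a given integer is
\#P-hard under zero-error randomized reductions.
\end{abstract}

\section{Introduction}
The cover time $\tau_G$ of a connected graph $G$ is the number of steps a simple
random walk needs to see every vertex. Write $C_G(s)=\Exp_s[\tau_G]$. If $H_W$
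is the hitting time of a vertex set $W$, inclusion--exclusion gives
\begin{equation}\label{eq:ie}
 C_G(s)=\sum_{\varnothing\ne W\subseteq V(G)\setminus\{s\}}(-1)^{|W|+1}\,\Exp_s[H_W].
\end{equation}
Each term is easy to compute, but there are exponentially many terms.

Aghazadeh~\cite{Aghazadeh} recently showed that comparing $C_G(s)$ with a
rational threshold is \#P-hard, which settled a question from~\cite{GHSS}. The
hard instances there consist of a planar graph and a vertex adjacent to
everything, and that paper asks about graphs of bounded degree and about trees.
In the other direction, Feige and Zeitouni~\cite{FZ} gave a deterministic fully
polynomial approximation scheme for trees. \textbf{We locate the boundary
between these two results}, and we show that on trees the answer depends on
whether one wants the leading digits or the exact value.

Graphs are connected, simple, undirected and unweighted unless we say otherwise,
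and $n$ denotes the number of vertices. The problem $\Dig$ takes $G$ and $s$ and
asks for a rational number $\widehat C$ of polynomial length with
\[
 |\widehat C-C_G(s)|\le2^{-n}.
\]
Since $C_G(s)<n^3$~\cite[Theorem 6.1]{AldousFill}, threshold queries solve
$\Dig$ by bisection. Every hardness result for $\Dig$ therefore applies to the
threshold problem of~\cite{Aghazadeh}. A \#P oracle also solves $\Dig$, by
summing rounded terms of~\eqref{eq:ie}.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal G$ be a graph class that is closed under minors, closed under
topological minors, or defined by finitely many forbidden subgraphs.
\begin{enumerate}
\item[(a)] If $\mathcal G$ has bounded treewidth, then for $G\in\mathcal G$ we
can compute $C_G(s)$ within $2^{-b}$ deterministically in time polynomial in $n$
and $b$.
\item[(b)] Otherwise $\Dig$ on $\mathcal G$ is \#P-hard under polynomial-time
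Turing reductions.
\end{enumerate}
\end{theorem}

We also determine how the running time depends on the treewidth.

\begin{theorem}\label{thm:exponent}
On graphs of treewidth $k$, a deterministic algorithm computes $C_G(s)$ within
$2^{-b}$ in time $(n+b)^{O(k)}$. Unless the Exponential Time Hypothesis (ETH)
fails, no algorithm solves $\Dig$ in time $f(k)\,n^{o(k)}$ for any computable
function $f$.
\end{theorem}

The treewidth of a Markov chain is that of the undirected graph joining two
states when either can step to the other.

\begin{theorem}\label{thm:chains}
Given an irreducible rational Markov chain of treewidth $k$ and encoding length
$N$, a deterministic algorithm computes its expected cover time from any given
state within $2^{-b}$ in time $(N+b)^{O(k^2)}$.
\end{theorem}

Both algorithms also give the maximum over starting vertices. They show that no
reduction using only exponential precision can prove hardness on trees, unless
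$\mathrm{FP}=\#\mathrm P$. Nevertheless, the exact value is hard there. A
\emph{spider} is a tree made of paths, called legs, that share one endpoint,
called the center.

\begin{theorem}\label{thm:trees}
For a spider $T$ with center $o$, write $C_T(o)=\alpha/\beta$ in lowest terms.
\begin{enumerate}
\item[(a)] For infinitely many $n$, some $n$-vertex spider has
$\log_2\beta>2^{n^{1/3}}$.
\item[(b)] Computing $\alpha$ and $\beta$ modulo a given binary-encoded integer
is \#P-hard under zero-error randomized polynomial-time Turing reductions.
\end{enumerate}
\end{theorem}

Part (a) is unconditional: no polynomial-time algorithm can write out the exact
expected cover time of a tree as a fraction.

\paragraph{Proof structure.}
Sections~\ref{sec:walks} and~\ref{sec:pruning} give the two algorithms. The
first counts covering walks by their last departures. The second evaluates
\eqref{eq:ie} while keeping only polynomially many sets $W$, chosen to preserve
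moments. Sections~\ref{sec:taylor}--\ref{sec:recovery} prove the lower bounds in
Theorems~\ref{thm:dichotomy} and~\ref{thm:exponent} with one reduction.
Section~\ref{sec:trees} treats spiders.

\paragraph{Replacing the hub.}
The reduction of~\cite{Aghazadeh} uses its universal vertex to suppress long
walks. Our graph classes need not allow such a vertex. We attach pendant paths
instead, and expand in the reciprocal of their length. One Taylor coefficient
contains the sum over Hamiltonian paths of a Green matrix. After clearing a
determinant, this sum is a polynomial in the conductances. \textbf{We can
therefore interpolate to negative conductances}, which allow us to remove
crossings, split vertices, and prescribe the Green matrix.

\paragraph{Reading a pole.}
For a spider, the denominators in~\eqref{eq:ie} come from sums of reciprocal leg
lengths. A large prime $\pi$ can be chosen to divide only one of these
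denominators. Reducing $\pi C_T(o)$ modulo $\pi$ then counts the sets of legs
with one prescribed sum, and we make those sets correspond to perfect matchings.

\paragraph{Methodology and verification.}
The proofs have not been checked by machine. Published results are stated where
they are used. Section~\ref{sec:scope} lists what remains open and credits the
techniques we borrow.

\section{Counting covering walks}\label{sec:walks}
Give the directed edge $e=(u,v)$ weight $p(e)=1/\deg(u)$. Consider a vertex $x$,
a spanning tree $A$ directed toward $x$, and a nonnegative integer $\mu(e)$ for
each directed edge. Call $(x,A,\mu)$ \emph{balanced} if, in the multigraph
$\mu+A$, each vertex $v$ has outdegree minus indegree equal to
$\ind_{\{v=s\}}-\ind_{\{v=x\}}$. Write $\mu^+(v)$ for the outdegree of $v$ in
$\mu$, and $|\mu|=\sum_e\mu(e)$. The following is a form of the BEST
theorem~\cite{BEST}.

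\begin{lemma}[Last departures]\label{lem:best}
\begin{equation}\label{eq:best}
 \Prob_s(\tau_G\le t)=
 \sum_{\substack{(x,A,\mu)\text{ balanced}\\|\mu|=t-n+1}}\;
 \prod_{e\in A}p(e)\prod_v\mu^+(v)!\prod_e\frac{p(e)^{\mu(e)}}{\mu(e)!}.
\end{equation}
\end{lemma}
\begin{proof}
Take a covering walk of $t$ steps, ending at $x$. The last departures from the
vertices other than $x$ form a spanning tree $A$ directed toward $x$. Let $\mu$
count the other steps. The triple is balanced, and the walk is determined by the
order of the $\mu$-departures at each vertex.

Conversely, choose any such orders, put the tree edges last, and walk from $s$
until no departure is available. By balance the walk stops at $x$, after using
every edge entering or leaving $x$. If some edge leaving $v$ were unused, the
tree edge leaving $v$ would be unused. Balance would give an unused edge leaving
the parent of $v$, and so on up to $x$, a contradiction. Thus every choice gives
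a covering walk, and there are $\prod_v\mu^+(v)!/\prod_e\mu(e)!$ choices.
\end{proof}

We use the standard fact that a nice tree decomposition of width $O(k)$ can be
found in time $2^{O(k)}n^{O(1)}$~\cite[Chapter 7]{Cygan}. Each of its nodes is a
leaf, introduces a vertex, introduces an edge, forgets a vertex, or joins two
equal bags. We put $s$ in every bag, and take the root and leaf bags to be $\{s\}$.

\begin{proposition}[The algorithm for graphs]\label{prop:walks}
On graphs of treewidth $k$, we can compute $\Prob_s(\tau_G\le t)$ exactly in time
$(n+t)^{O(k)}$, and $C_G(s)$ within $2^{-b}$ in time $(n+b)^{O(k)}$.
\end{proposition}
\begin{proof}
Evaluate~\eqref{eq:best} from the leaves up. At each node, sum the weights of
partial choices of $A$ and $\mu$, grouped by the following data:
\begin{itemize}
\item for each bag vertex, its number of $\mu$-departures, its total number of
arrivals, and whether its outgoing edge in $A$ has been chosen;
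\item the partition of the bag into components of the chosen part of $A$,
ignoring directions;
\item the current value of $|\mu|$, and the number of forgotten vertices with no
outgoing edge in $A$, which must be zero or one.
\end{itemize}
When an edge is introduced, choose $\mu$ and membership in $A$ for both of its
directions. A join adds the counts and merges the partitions. Both operations
reject a second outgoing tree edge at a vertex. When $v$ is forgotten, declare
$v=x$ if it has no outgoing tree edge, check its balance, and multiply by
$\mu^+(v)!$. Also require its component to contain another bag vertex. At the
root, treat $s$ in the same way without the last requirement, and keep the
entries with exactly one vertex $x$ and $|\mu|=t-n+1$.

A surviving $A$ is connected and has one outgoing edge at each vertex except
$x$, so it is a spanning tree directed toward $x$. There are $(n+t)^{O(k)}$
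entries per node. They are integer multiples of $1/(t!\,(n!)^{t+1})$ with
polynomial bit length.

Finally, $C_G(v)<n^3$ for all $v$ gives $\Prob_s(\tau_G>2n^3j)\le2^{-j}$.
Stopping the series $C_G(s)=\sum_{t\ge0}\Prob_s(\tau_G>t)$ at $t=2n^3j$ loses at
most $4n^32^{-j}$, so $j=O(b+\log n)$ suffices.
\end{proof}

\section{Pruning the inclusion--exclusion sum}\label{sec:pruning}
A general chain may need exponentially many steps to cover its states, so we
cannot sum over walk lengths. We work with~\eqref{eq:ie} directly.

Let $q(u,v)$ be the transition probabilities on the state space $V$, with
$|V|=n$. Run the chain at the rings of a unit-rate Poisson clock, which does not
change the mean of its cover time $\tau$. Kill it at an independent exponential
time $\zeta$ of rate $\theta$, and put
\[
 h(W)=\Exp_s[\min(H_W,\zeta)]\le1/\theta,\qquad
 \Sigma=\sum_{W\subseteq V\setminus\{s\}}(-1)^{|W|}h(W).
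\]
Then $1/\theta-\Sigma=\Exp_s[\min(\tau,\zeta)]$, which differs from
$\Exp_s[\tau]$ by at most $\theta\,\Exp_s[\tau^2]/2$. The mean cover time from
any state is at most $\Gamma=n^22^{Nn}$. Hence
$\Prob_s(\tau>2j\Gamma)\le2^{-j}$ and $\Exp_s[\tau^2]\le24\Gamma^2$. With
$\theta=2^{-b}/(24\Gamma^2)$, it suffices to find $\Sigma$ within $2^{-b-1}$.

\paragraph{Boundary data.}
Take a nice tree decomposition as above, with bags of size at most $w=O(k)$.
Fix a node with bag $X$, and let $F$ be the set of states forgotten at or below
it. For $W\subseteq F$, start the chain in $F$ and stop it when it reaches
$X\cup W$ or is killed. For distinct $u,v\in X$, form three sums
$\sum_{z\in F}q(u,z)\,(\cdots)$. Their factors $(\cdots)$ are, respectively:
\begin{enumerate}
\item the probability, starting from $z$, of stopping at $v$;
\item the probability, starting from $z$, of stopping in $W$ or being killed;
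\item the expected time, starting from $z$, until stopping.
\end{enumerate}
Collect these at most $w^2+w$ numbers in a vector $y(W)$. Gaussian elimination
computes them as nonnegative rationals whose length is polynomial in $N+b$,
uniformly in $W$.

Put $\delta=1/(8w)$. Two vectors lie in the same \emph{cell} if they agree after
each nonzero coordinate is rounded down to a power of $1+\delta$. The vectors
$y(W)$ occupy at most $(N+b)^{O(k^2)}$ cells.

\begin{lemma}[Polynomial approximation on a cell]\label{lem:cell}
Fix a cell, a set $W'\subseteq V\setminus(F\cup\{s\})$, and $d\ge1$. There is a
polynomial $Q$ of degree at most $d$ such that
\[
 |h(W\cup W')-Q(y(W))|\le2^{2-d}/\theta
\]
for every $W\subseteq F$ with $y(W)$ in the cell.
\end{lemma}
\begin{proof}
Eliminate the states of $F$ from the first-step equations. What remains is a
system indexed by $V\setminus(F\cup W')$, of the form
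\[
 \Bigl(a_u+\sum_{v\ne u}r_{uv}\Bigr)h_u-\sum_{v\ne u}r_{uv}h_v=m_u,
 \qquad a_u\ge\theta.
\]
Each of $a_u,r_{uv},m_u$ is a nonnegative constant independent of $W$, plus a sum
of coordinates of $y(W)$. These coordinates occur only in rows $u\in X$.

By the all-minors matrix-tree theorem~\cite{Chaiken}, the numerator and
denominator of $h_s$ in Cramer's rule are sums of products with positive signs,
with one factor from each row. Thus $h(W\cup W')=f(y(W))$, where $f$ is a ratio
of polynomials with nonnegative coefficients and degree at most $w$. The
denominator has a positive constant term.

Let $y^0$ be the rounded vector of the cell, and let $y=y(W)$. For complex $z$
with $|z|\le2$, moving from $y^0$ to $y^0+z(y-y^0)$ changes each monomial by a
relative amount at most $(1+2\delta)^w-1<1/3$. Therefore
\[
 |f(y^0+z(y-y^0))|\le2f(y^0)\le4f(y)\le4/\theta.
\]
By Cauchy's estimates in $z$, the degree-$d$ Taylor polynomial of $f$ at $y^0$
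has error at most $(4/\theta)\sum_{j>d}2^{-j}$ at $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
At each node keep a list of distinct sets $W\subseteq F$ with nonnegative weights
of total at most $2^{|F|}$. A leaf holds $\varnothing$ with weight one.
Introducing a state or an edge changes nothing. Forgetting $v$ replaces each $W$
by $W$ and $W\cup\{v\}$, both with the old weight. A join takes all unions of one
set from each list and multiplies their weights.

After each operation, \textbf{prune} the list. Group its sets by the parity of
$|W|$ and the cell of $y(W)$. Within each group, choose new nonnegative weights
that preserve the weighted sum of every monomial in $y(W)$ of degree at most $d$.
A basic feasible solution of these linear constraints has at most
$(d+1)^{w^2+w}$ nonzero weights, and linear programming finds one. Then round
each weight down to a multiple of $2^{-d}$. The total weight does not increase.

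At any stage the current lists belong to disjoint forgotten sets. They define a
weighted sum of $(-1)^{|W|}h(W)$, in which $W$ is the union of one set from each
list and an arbitrary subset of the unforgotten states other than $s$. Initially
this sum is $\Sigma$, and only pruning changes it. Fix all choices outside the
list being pruned. By Lemma~\ref{lem:cell}, reweighting changes the sum over that
list by at most $2\cdot2^{|F|}2^{2-d}/\theta$. Rounding changes it by at most
$2^{|F|-d}/\theta$. The outside choices have total weight at most $2^{n-|F|}$,
so one pruning costs at most $2^{n+4-d}/\theta$.

There are polynomially many prunings, so some $d$ polynomial in $N+b$ makes the
total error at most $2^{-b-1}$. At the root, $F=V\setminus\{s\}$ and we evaluate
the sum directly. All lists have size $(N+b)^{O(k^2)}$, and all stored weights
have polynomial length.
\end{proof}

\section{Hamiltonian paths in a Taylor coefficient}\label{sec:taylor}
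A \emph{network} is a connected graph, possibly with parallel edges, with
rational conductances of either sign, a root $o$, and $\nu\ge2$ further vertices
$q_1,\ldots,q_\nu$ called \emph{terminals}. Its \emph{reduced Laplacian} $L$ omits
the row and column of $o$. If $L$ is invertible, the \emph{Green matrix} $g$ is
the restriction of $L^{-1}$ to the terminals. Define
\[
 \Ham(g)=\sum_{(i_1,\ldots,i_\nu)}g_{i_1i_2}g_{i_2i_3}\cdots g_{i_{\nu-1}i_\nu},
\]
where the sum is over all orderings of $1,\ldots,\nu$. The diagonal of $g$ plays
no role. If $g$ agrees off the diagonal with the adjacency matrix of a graph,
then $\Ham(g)$ is twice the number of Hamiltonian paths of that graph.

In this section the network is an unweighted graph $K$ with $m$ vertices. We
first replace cover time by a simpler quantity. For a graph $B$ containing $o$
and at least one other vertex, let
\[
 \Lambda(B)=\frac{\Exp_o\bigl[\#\{t<\tau_B:X_t=o\}\bigr]}{\deg_B(o)}.
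\]

\begin{lemma}[Measuring visits to the root]\label{lem:visits}
Attach a path of $\ell$ edges to $B$ at $o$. The expected cover time of the
resulting graph from the tip of this path is $\ell^2+C_B(o)+2\ell\Lambda(B)$.
\end{lemma}
\begin{proof}
The walk reaches $o$ in expected time $\ell^2$, having covered the path. Deleting
its later excursions into the path leaves a random walk on $B$. Each visit of
that walk to $o$ is accompanied by $1/\deg_B(o)$ deleted excursions on average,
and each excursion has mean length $2\ell$.
\end{proof}

Two $\Dig$ queries, with lengths $\ell$ and $\ell+1$, therefore determine
$\Lambda(B)$ within $2^{-\ell}$. We are free to choose $\ell$.

Let $\capa(W)$ be the effective conductance between $o$ and $W$. The expected
number of visits to $o$ before hitting $W$ is $\deg_B(o)/\capa(W)$. Hence
\begin{equation}\label{eq:lambda}
 \Lambda(B)=\sum_{W\ne\varnothing}\frac{(-1)^{|W|+1}}{\capa(W)},
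\end{equation}
where $W$ ranges over the subsets of any set of nonroot vertices whose coverage
forces coverage of $B$.

\paragraph{Attaching pendant paths.}
Let $1\le x\le2\nu^2$ be an integer, let $R$ be a multiple of $x$, and put
$\kappa=1/R$. Form $B_0$ from $K$ by attaching a path of length $R$ to each
terminal. Form $B_x$ from $B_0$ by attaching a path of length $R/x$ to $o$. Set
\[
 \Phi_x(\kappa)=\kappa\bigl(\Lambda(B_x)-\Lambda(B_0)\bigr).
\]

\begin{lemma}[The coefficient of $\kappa^{\nu-1}$]\label{lem:coefficient}
The function $\Phi_x$ extends analytically to the disk
$|\kappa|\le\rho:=1/(24m\nu^2)$, where $|\Phi_x|\le4^m$. Its coefficient of
$\kappa^{\nu-1}$ is $\psi(x)$ for a rational function $\psi$. Moreover,
\[
 \Psi(x)=\psi(x)\prod_{j=0}^{\nu}(x+j)^\nu
\]
is a polynomial of degree at most $J=\nu(\nu+1)-2$, whose coefficient of $x^J$
is $\Ham(g)$.
\end{lemma}
\begin{proof}
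Apply~\eqref{eq:lambda} to the nonroot vertices of $K$ and the tips of the paths.
Only sets containing the tip of the path at $o$ survive the subtraction. Describe
such a set by $A\subseteq V(K)\setminus\{o\}$ and the set $S$ of terminals whose
tips it contains.

Ground $A$, and join each $q_i$ to ground by conductance $\kappa_i$. With
$D=\operatorname{diag}(\kappa_1,\ldots,\kappa_\nu)$, minimizing the Dirichlet
energy shows that the conductance from $o$ to ground is
\[
 c(A,D)=c_A+u\T D(I+g^AD)^{-1}u.
\]
Here $c_A$ is the conductance when $D=0$, and $u\in[0,1]^\nu$ lists the terminal
voltages when $D=0$ and $o$ has voltage one. The matrix $g^A$ is the Green matrix
with $A\cup\{o\}$ grounded, and its entries lie in $[0,m]$. If $D_S$ has entries
$\kappa$ on $S$ and zero elsewhere, then
\[
 \Phi_x(\kappa)=\sum_{A,S}(-1)^{|A|+|S|}\frac{\kappa}{c(A,D_S)+x\kappa}.
\]

\textbf{Terms with $A\ne\varnothing$.} We have $c_A\ge1/m$. On the disk, the
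denominator differs from $c_A$ by at most $(2\nu+x)\rho\le1/(8m)$, so the term is
analytic and has modulus at most one. Expand $1/(c(A,D)+x\kappa)$ as a power
series in $\kappa_1,\ldots,\kappa_\nu,\kappa$. The alternating sum over $S$
removes every monomial that omits some $\kappa_i$. These terms therefore
contribute $O(\kappa^{\nu+1})$.

\textbf{Terms with $A=\varnothing$.} Now $c_A=0$ and $u=\ind$. Up to its sign,
the term equals
\[
 \frac1{x+|S|+\varepsilon_S(\kappa)},\qquad
 \varepsilon_S(\kappa)=\sum_{j\ge1}(-\kappa)^j\,\ind\T g_S^{\,j}\ind,
\]
where $g_S$ is the principal submatrix on $S$. On the disk,
$|\varepsilon_S|\le2m\nu^2\rho<1/2$. The term is thus analytic with modulus at
most two. There are at most $2^{2m-2}$ pairs $(A,S)$, which gives
$|\Phi_x|\le4^m$.

\textbf{The coefficient.} Expanding in $\varepsilon_S$ gives
\[
 \psi(x)=\sum_S(-1)^{|S|}\sum_{i=1}^{\nu-1}
 \frac{(-1)^i\,[\kappa^{\nu-1}]\,\varepsilon_S(\kappa)^i}{(x+|S|)^{i+1}}.
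\]
So $\Psi$ is a polynomial of degree at most $J$. Only $i=1$ contributes to its
coefficient of $x^J$, which is
\[
 (-1)^\nu\sum_S(-1)^{|S|}\,\ind\T g_S^{\,\nu-1}\ind.
\]
The quantity $\ind\T g_S^{\,\nu-1}\ind$ sums over sequences of $\nu$ terminals
from $S$. A sequence that omits a terminal cancels in the alternating sum. The
remaining sequences are the orderings, and each has total sign $+1$.
\end{proof}

\begin{proposition}[Extracting $\Ham$]\label{prop:extract}
With a $\Dig$ oracle, we can compute $\Ham(g)$ within $2^{-b}$ in time polynomial
in $m+b$. Every queried graph is obtained from $K$ by attaching one path to each
terminal and at most two paths to $o$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:visits} approximates $\Phi_x(1/R)$. Appendix~\ref{sec:precision}
shows that interpolating polynomially many such values gives $\psi(x)$ to any
polynomial number of bits. A finite difference finishes the calculation:
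\begin{equation}\label{eq:difference}
 \boxed{\;\Ham(g)=\frac1{J!}\sum_{a=0}^J(-1)^{J-a}\binom Ja\Psi(a+1).\;}
\end{equation}
The factors multiplying $\psi(a+1)$ have polynomial bit length, so only
polynomially many bits are lost.
\end{proof}

\section{Simulating signed networks}\label{sec:signed}
We first approximate resistances in a fixed positive interval. Interpolation
then supplies all other values.

\begin{lemma}[Edge gadgets]\label{lem:gadget}
Given a rational $r\in[12,24]$ and $d\ge0$, we can construct in polynomial time
a simple unweighted series--parallel graph with $O(d+1)$ vertices and maximum
degree three. Its two ends are leaves, and the resistance between them lies in
$[12,24]$ and differs from $r$ by at most $6\cdot4^{-d}$.
\end{lemma}
\begin{proof}
For $d=0$ use a path of length $18$. The map $f(r')=12r'/(12+r')$ sends $[12,24]$
onto $[6,8]$, with derivative at most $1/4$. Choose an even $j$ with $6\le j\le16$
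and $r-j\in[6,8]$, and write $r=j+f(r')$. Put the gadget for $(r',d-1)$ in
parallel with a path of length $12$, and extend each end by a path of length
$j/2$. The error shrinks by a factor of four. Each recursive step adds $O(1)$
bits to the numerator and denominator of the target resistance.
\end{proof}

\begin{proposition}[Arbitrary conductances]\label{prop:signed}
Fix an integer $\gamma\ge1$. Given a network $\mathcal N$ with invertible reduced
Laplacian, we can compute $\Ham(g)$ within $2^{-b}$ using a $\Dig$ oracle, in
time polynomial in $b$ and the encoding length of $\mathcal N$. The queried
graphs have the following properties.
\begin{enumerate}
\item[(i)] Their treewidth is at most the larger of two and the treewidth of
$\mathcal N$.
\item[(ii)] Suppose $\mathcal N$ is planar with maximum degree three, and its
root and terminals are leaves. Then the queried graphs are planar with maximum
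degree three. Their cycles, and their paths between distinct vertices of degree
three, have length at least $\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c_e$ be the given conductances, and put $c_e(t)=(1-t)/18+tc_e$. Write $L(t)$
and $g(t)$ for the corresponding matrices. By Cramer's rule,
\[
 P(t)=(\det L(t))^{\nu-1}\Ham(g(t))
\]
is a polynomial of degree at most $\Delta=\nu|V(\mathcal N)|$. Choose a rational
$\eta>0$ of polynomial length, with $\Delta\eta\le1$, so small that all
resistances $1/c_e(t)$ lie in $[12,24]$ for $0\le t\le\Delta\eta$.

For each $t\in\{0,\eta,\ldots,\Delta\eta\}$, replace every edge by the gadget of
Lemma~\ref{lem:gadget} for $1/c_e(t)$. Then replace every edge of the result by a
path of length $\gamma$, which multiplies the Green matrix by $\gamma$.
Proposition~\ref{prop:extract} applies to this unweighted graph and gives an
approximation to $P(t)$. Interpolate to $t=1$ and divide by
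$(\det L(1))^{\nu-1}$. Appendix~\ref{sec:precision} bounds the errors.

Replacing edges by series--parallel graphs and attaching paths cannot raise the
treewidth above $\max(2,\operatorname{tw}\mathcal N)$, and preserves planarity.
In case (ii), the attached paths raise the terminal degrees to two and the root
degree to at most three. All vertices of degree three were present before the
final subdivision, which gives the length bounds.
\end{proof}

\section{Recovering the Hamiltonian-path count}\label{sec:recovery}
It remains to realize an adjacency matrix as a Green matrix. Every invertible
symmetric rational matrix $L$ is the reduced Laplacian of a network: join $u$
and $v$ by conductance $-L_{uv}$, join $u$ to the root by $\sum_vL_{uv}$, and
omit zero conductances. Invertibility makes this network connected.

\begin{lemma}[A planar network of degree three]\label{lem:planar}
Given a graph $H$ with $\nu\ge2$ vertices and adjacency matrix $A$, we can
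construct in polynomial time a network with Green matrix $A+\nu I$. It is planar
with maximum degree three, and its root and terminals are leaves.
\end{lemma}
\begin{proof}
Start with the network of $L=(A+\nu I)^{-1}$. Draw it with polynomially many
crossings, each involving two edges. We make three kinds of modification. In
each, the block of the reduced Laplacian on the new vertices is invertible, and
its Schur complement is the old reduced Laplacian. Invertibility and the Green
matrix are therefore preserved.

\textbf{Isolating crossings.} Replace an edge of resistance $r\ne0$ with $j\ge1$
crossings by a path of $2j+1$ edges. Every second edge carries one crossing and
has resistance one. Give the other $j+1$ edges nonzero resistances with sum
$r-j$. Since the total resistance is nonzero, the voltages at the ends determine
those inside, so the new block is invertible.

\textbf{Removing a crossing.} Two crossing unit edges are the diagonals of a small
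quadrilateral. Delete them. Give each side conductance $-1$, and join the four
corners to a new central vertex by conductance $4$. Eliminating the center adds
conductance $4\cdot4/16=1$ between each pair of corners. This cancels the sides
and restores the diagonals.

\textbf{Splitting a vertex.} Move some consecutive edges at $u$ to a new vertex
$u'$. Add a vertex $z$, joined to $u$ by conductance $1$ and to $u'$ by
conductance $-1$. The block on $\{z,u'\}$ has determinant $-1$. The equation at
$z$ forces equal voltages at $u$ and $u'$, and the energies of the two new edges
then cancel. So elimination restores the old network.

Use the last operation to move all edges away from the root and from each
terminal. Then repeatedly move two consecutive edges away from any vertex of
degree greater than three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (a) is Proposition~\ref{prop:walks}. Counting Hamiltonian paths is
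\#P-hard~\cite{LOT}. Lemma~\ref{lem:planar} and Proposition~\ref{prop:signed}
compute twice this count within $1/4$, and rounding recovers it. For every fixed
$\gamma$, $\Dig$ is thus \#P-hard on the class $\mathcal P_\gamma$ of graphs
described in Proposition~\ref{prop:signed}(ii).

We check that $\mathcal G$ contains some $\mathcal P_\gamma$ when its treewidth is
unbounded, following~\cite{Johnson}. Graphs excluding a fixed planar minor have
bounded treewidth~\cite{RS}. So every planar graph is a minor of a member of
$\mathcal G$. If that planar graph has maximum degree three, it is also a
topological minor. This handles the first two kinds of class.

Now suppose there are finitely many forbidden subgraphs. If one of them is a
disjoint union of paths and three-legged spiders, then it is also an excluded
minor, and the treewidth is bounded. Hence each forbidden graph has a vertex of
degree at least four, a cycle, or two vertices of degree three in one component.
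If $\gamma$ exceeds the order of each forbidden graph, then
$\mathcal P_\gamma\subseteq\mathcal G$.
\end{proof}

\paragraph{Keeping the treewidth small.}
Let $H$ have adjacency matrix $A$. A \emph{rank decomposition of width $r$} is a
rooted binary tree whose leaves are the vertices of $H$, with the following
property. If $V_t$ is the set of leaves below a node $t$, then
$A[V_t,V(H)\setminus V_t]$ has rank at most $r$ over $\mathbb Q$.

\begin{lemma}[A network of small treewidth]\label{lem:rank}
From a rank decomposition of width $r\ge1$, we can construct in polynomial time
a network of treewidth at most $4r$ with Green matrix $A$.
\end{lemma}
\begin{proof}
For a leaf $t$ put $U_t=(1)$. For any other node, let the columns of $U_t$ be a
maximal independent set of columns of $A[V_t,V(H)\setminus V_t]$. If $t$ has
children $t'$ and $t''$, linear algebra gives matrices with
\[
 U_t=\begin{pmatrix}U_{t'}R_{t'}\\U_{t''}R_{t''}\end{pmatrix},\qquad
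 A[V_{t'},V_{t''}]=U_{t'}B_tU_{t''}\T.
\]
For $y\in\mathbb Q^{V(H)}$, put $z_t=U_t\T y_{V_t}$. These vectors are determined by
\[
 z_v=y_v\quad\text{at leaves},\qquad
 z_t-R_{t'}\T z_{t'}-R_{t''}\T z_{t''}=0\quad\text{at other nodes}.
\]
Write these equations as $Mz=(y,0)$, where $M$ is square and unitriangular. Also
\[
 y\T Ay=2\sum_tz_{t'}\T B_tz_{t''}=z\T Bz
\]
for a symmetric matrix $B$. Take
\[
 L=\begin{pmatrix}0&M\\M\T&-B\end{pmatrix},\qquad
 L^{-1}=\begin{pmatrix}(M^{-1})\T BM^{-1}&(M^{-1})\T\\M^{-1}&0\end{pmatrix}.
\]
Let the terminals be the rows of $M$ belonging to leaves. The restriction of
$L^{-1}$ to them is symmetric with quadratic form $y\T Ay$, so it equals $A$.

For a tree decomposition, give node $t$ the root $o$, the rows of $M$ belonging
to $t$, and the coordinates of $z_t$, $z_{t'}$ and $z_{t''}$. Each bag has at most
$4r+1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
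The algorithm is Proposition~\ref{prop:walks}. For the lower bound we use two
published results. Under ETH, Hamiltonicity of $\nu$-vertex graphs of
clique-width $k$ cannot be decided in time $f(k)\nu^{o(k)}$~\cite{FGLSZ}. Also,
for an integer-valued symmetric submodular function of branch-width at most $k$,
which vanishes on $\varnothing$ and is at most one on singletons, a decomposition
of width at most $3k+1$ can be found in time $f(k)\nu^{O(1)}$~\cite{OumSeymour}.

The rational rank of a cut is such a function. Its branch-width is at most the
clique-width, because the cuts in a $k$-expression have at most $k$ distinct
rows. We therefore obtain a rank decomposition of width at most $3k+1$.

A graph with at least three vertices has a Hamiltonian cycle exactly when, for
some edge $uv$, attaching a new leaf to each of $u$ and $v$ gives a graph with a
Hamiltonian path. Placing each new leaf beside its neighbor in the decomposition
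preserves the width bound. Lemma~\ref{lem:rank} and
Proposition~\ref{prop:signed}(i) count these paths with polynomially many queries.
Each queried graph has treewidth $O(k)$ and at most $\nu^{O(1)}$ vertices, with
an exponent independent of $k$. An $f(k)n^{o(k)}$ algorithm for $\Dig$ would thus
contradict ETH.
\end{proof}

\section{Exact cover times of trees}\label{sec:trees}
Let $T$ be a spider with $m$ edges and leg lengths $l_i$. For a set $W$ of legs,
put
\[
 \capa(W)=\sum_{i\in W}\frac1{l_i},\qquad\lambda(W)=\sum_{i\in W}l_i.
\]
Let $h$ be the expected time from the center to a tip of a leg in $W$. At
distance $j$ along leg $i$, the expected remaining time is
$(1-j/l_i)h+j(l_i-j)$ if $i\in W$, and $h+j(2l_i-j)$ otherwise. The first-step
equation at the center gives $h=(2m-\lambda(W))/\capa(W)$. Visiting all tips
covers $T$, so
\[
 C_T(o)=\sum_{W\ne\varnothing}(-1)^{|W|+1}\frac{2m-\lambda(W)}{\capa(W)}.
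\]

\begin{lemma}[Isolating one denominator]\label{lem:pole}
Let $P$ be a common multiple of the leg lengths, and let $\pi>P$ be prime.
Suppose the set of all legs has conductance less than $2\pi/P$. Then $\pi$ does
not divide the denominator of $\pi C_T(o)$, and
\begin{equation}\label{eq:pole}
 \pi C_T(o)\equiv P\sum_{W:\ \capa(W)=\pi/P}(-1)^{|W|+1}\bigl(2m-\lambda(W)\bigr)
 \pmod\pi.
\end{equation}
\end{lemma}
\begin{proof}
For nonempty $W$, the number $P\capa(W)$ is an integer strictly between $0$ and
$2\pi$. It is divisible by $\pi$ only when it equals $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}(a)]
Let $p_1,\ldots,p_k$ be the first $k$ primes and let $P$ be their product. Use
$p_j-1$ legs of length $p_j$ for each $j$, and $3k$ legs of length one. The total
conductance is less than $4k$.

Let $\pi$ be any prime in $(2kP,3kP]$. By the Chinese remainder theorem, the
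equation $\capa(W)=\pi/P$ determines the number of legs of each length $p_j$ in
$W$. It then determines the number of unit legs, which lies between $k$ and $3k$.
The right side of~\eqref{eq:pole} is therefore $\pm P$ times a product of binomial
coefficients with upper indices less than $\pi$, times one integer between $1$
and $2m$. For large $k$ we have $2m<\pi$, so this is nonzero modulo $\pi$.

Thus every prime in $(2kP,3kP]$ divides $\beta$. The prime number theorem gives
$\ln\beta\ge(1-o(1))kP$ and $\ln P\sim p_k$. Since $n\le1+3k+kp_k^2=o(p_k^3)$, we
have $\log_2\beta>2^{n^{1/3}}$ for large $k$.
\end{proof}

\subsection{Encoding perfect matchings}
Counting perfect matchings of a bipartite graph is \#P-hard~\cite{Valiant}. Let
the input graph have vertex set $U$ and nonempty edge set $E$.

\paragraph{Bundles.}
Choose distinct primes $p_u>|E|+1$ of polynomial magnitude, one for each $u\in U$.
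For $e=uv$, choose an odd prime $q_e$ with
\[
 q_e(p_u+p_v)\equiv1\pmod{p_up_v}.
\]
We can make all these primes distinct and of polynomial magnitude. Indeed,
Linnik's theorem says that every reduced residue class modulo $M$ contains a
prime at most $M^{O(1)}$~\cite{Linnik}. Apply it with $M=p_up_vt$, where $t$ is a
further prime greater than $|U|+|E|+1$. This gives at least $t-1$ candidates for
each $q_e$.

Put $d_e=(q_e(p_u+p_v)-1)/(p_up_v)$. This is an odd integer with $0<d_e<q_e$. The
\textbf{bundle} of $e$ consists of one leg of length $p_up_vq_e$ and $d_e$ legs of
length $q_e$. It has an even number of legs, and its conductance is
\begin{equation}\label{eq:bundle}
 \frac1{p_up_vq_e}+\frac{d_e}{q_e}=\frac1{p_u}+\frac1{p_v}.
\end{equation}
Since $d_e<q_e$, every nonempty proper part of the bundle has a conductance whose
denominator is divisible by $q_e$.

\paragraph{Choosing the large prime.}
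Let $\mathcal D$ be the set of all $p_u$ and $q_e$. To each $p\in\mathcal D$ assign
a set $\mathcal S_p$ of $\sigma$ \textbf{spare primes}, where
$\sigma\ge4\max\mathcal D$. These sets are disjoint, and their union $\mathcal S$
consists of the first $\sigma|\mathcal D|$ primes that are at least $7$ and lie
outside $\mathcal D$. Put
\[
 P=\prod_{p\in\mathcal D\cup\mathcal S}p,\qquad Y=|\mathcal S|+|U|+|E|+2.
\]
Every integer $\pi\in[YP,2YP)$ has a unique expansion
\[
 \frac\pi P\equiv\sum_{p\in\mathcal D\cup\mathcal S}\frac{r_p}p\pmod1,
 \qquad0\le r_p<p.
\]
For $s\in\mathcal S_p$, let $j_s=\lfloor pr_s/s\rfloor\in\{0,\ldots,p-1\}$. Call
$\pi$ \emph{good} if each $\mathcal S_p$ has at least $p-1$ members with
$j_s\ne0$.

For uniformly random $\pi$, the $r_s$ are independent and uniform, and
$\Prob(j_s=0)\le1/3+1/7<1/2$. By Hoeffding's inequality, $\pi$ fails to be good
with probability at most $|\mathcal D|e^{-\sigma/8}$. Primes have density
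$\Omega(1/\log(YP))$ in the interval, and $\log(YP)$ is polynomially bounded in
$\sigma$. Taking $\sigma$ to be a large constant multiple of $\max\mathcal D$
therefore makes $\pi$ a good prime with inverse-polynomial probability. Both
properties can be tested in polynomial time~\cite{AKS}, so we find a good prime
in expected polynomial time. This is the only use of randomness.

\paragraph{Spare legs.}
For each $s\in\mathcal S_p$, add either $r_s$ legs of length $s$, or $pr_s-sj_s$
legs of length $sp$. Either way there are fewer than $s$ of them. Their
conductance is $r_s/s$ in the first case and $r_s/s-j_s/p$ in the second.

By the Cauchy--Davenport theorem, the subset sums of $p-1$ nonzero residues
cover $\mathbb Z/p\mathbb Z$. Dynamic programming finds a subset with any desired
sum. We can thus choose where to use the second option so that the total
conductance $c$ of the spare legs makes
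\begin{equation}\label{eq:units}
 y:=\frac\pi P-c-\sum_{u\in U}\frac1{p_u}
\end{equation}
an integer. Since $c\le|\mathcal S|$, we have $0<y<2Y$.

\begin{proof}[Proof of Theorem~\ref{thm:trees}(b)]
Let $T_0$ consist of all bundles, all spare legs, and $y$ legs of length one. Let
$T_1$ have one more leg of length one. Both spiders have polynomial size, and
their leg lengths divide $P$. Their total conductances are less than
$\pi/P+|E|+1<2\pi/P$, so Lemma~\ref{lem:pole} applies.

Suppose $\capa(W)=\pi/P$. A spare prime $s$ divides only the lengths of its own
legs, of which there are fewer than $s$. Comparing denominators
in~\eqref{eq:units} shows that $W$ contains all of them. After the spare legs are
removed, the prime $q_e$ forces $W$ to contain all or none of bundle $e$. By
\eqref{eq:bundle}, the number of chosen bundles at $u$ is then $1$ modulo $p_u$.
It is at most $|E|<p_u$, so it equals one. The chosen bundles form a perfect
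matching, and $W$ has exactly $y$ unit legs. Conversely, every such choice has
conductance $\pi/P$.

Bundles have an even number of legs, so all these sets have the same known sign
$\epsilon=(-1)^{|W|+1}$. Let $m$ be the number of edges of $T_0$, and let
$\lambda_M$ be the total length of the set belonging to a perfect matching $M$.
Modulo $\pi$,
\[
 \pi C_{T_0}(o)\equiv\epsilon P\sum_M(2m-\lambda_M),\qquad
 \pi C_{T_1}(o)\equiv\epsilon P(y+1)\sum_M(2m+2-\lambda_M).
\]
The number $Z$ of perfect matchings therefore satisfies
\[
 \boxed{\;Z\equiv\frac{\epsilon}{2P}
 \left(\frac{\pi C_{T_1}(o)}{y+1}-\pi C_{T_0}(o)\right)\pmod\pi.\;}
\]
Since $Z\le2^{|E|}<\pi$, this determines $Z$.

Finally, query $\alpha$ and $\beta$ modulo $\pi^2$ for each spider. By
Lemma~\ref{lem:pole}, $\pi^2\nmid\beta$. If $\pi\nmid\beta$, then
$\pi\alpha/\beta\equiv0$. Otherwise $\pi\alpha/\beta\equiv\alpha(\beta/\pi)^{-1}$.
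In both cases the answers give the required residue.
\end{proof}

\section{Scope and further questions}\label{sec:scope}
On graphs of bounded treewidth, our algorithms decide whether $C_G(s)\le r$
whenever $|C_G(s)-r|$ is at least exponentially small in the input length. They
do not decide closer comparisons. Theorem~\ref{thm:trees}(a) shows that the usual
denominator bound cannot exclude such cases. The exact threshold problem on trees
thus remains open, although a hardness proof would have to use exact ties or
gaps smaller than $2^{-n^c}$ for every constant $c$.

Our lower bounds concern a specified starting vertex and use Turing reductions.
We do not know whether the exponent in Theorem~\ref{thm:chains} can be reduced to
$O(k)$, or whether the reduction in Theorem~\ref{thm:trees}(b) can be made
deterministic. We also do not settle whether all graphs admit a deterministic
approximation scheme that is polynomial in $n$ and $1/\varepsilon$~\cite{FZ}.

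\paragraph{Related work.}
Feige and Zeitouni~\cite{FZ} state a running time polynomial in $n/\varepsilon$
for trees. Their truncation depth is only logarithmic in $1/\varepsilon$, so the
case of unweighted trees in Theorem~\ref{thm:exponent} is implicit in their
analysis. For weighted trees, their running time is polynomial in the cover time
itself. Theorem~\ref{thm:chains} removes that dependence. On general graphs, Ding,
Lee and Peres~\cite{DLP} give a deterministic constant-factor approximation.
Results of Meka~\cite{Meka} and Zhai~\cite{Zhai} give an approximation scheme
when hitting times are much smaller than the cover time.

Chebolu, Cryan and Martin~\cite{CCM} count Euler tours on graphs of bounded
treewidth, which is the closest precedent for Section~\ref{sec:walks}. Reducing
the support of a measure while preserving moments is an application of
Carath\'eodory's theorem, used repeatedly in this way by Litterer and
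Lyons~\cite{LL}. Interpolation through series and parallel gadgets goes back to
work on the Tutte polynomial~\cite{JVW}. The crossing gadget is the classical
star--mesh transformation, and the nested bases in Lemma~\ref{lem:rank} are those
of hierarchically semiseparable matrices. Varying pendant attachments and taking
finite differences of cover times also appears in~\cite{Aghazadeh}. The framework
for classes with forbidden subgraphs is due to Johnson et al.~\cite{Johnson}.

\appendix
\section{Error and precision bounds}\label{sec:precision}
\paragraph{The Taylor coefficient.}
Use the notation of Section~\ref{sec:taylor}. Fix $x$, put $U=100x/\rho$, and let
$d\ge\nu$. The lengths $R_j=U(d+j)$, for $0\le j\le d$, are integer multiples of
$x$. Since $1/R_j\le\rho/100$, the degree-$d$ Taylor polynomial of $\Phi_x$ has
error at most $4^m100^{-d}$ at each $1/R_j$. Use Lemma~\ref{lem:visits} to
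approximate each $\Phi_x(1/R_j)$ within $100^{-d}$.

In the variable $z=Ud\kappa$, the nodes are $z_j=d/(d+j)\in[1/2,1]$. They satisfy
$|z_i-z_j|\ge|i-j|/(4d)$. The absolute values of the coefficients of all their
Lagrange basis polynomials sum to at most
\[
 \sum_{j=0}^d\frac{2^d(4d)^d}{j!\,(d-j)!}=\frac{(16d)^d}{d!}<44^d.
\]
Interpolation reproduces the Taylor polynomial exactly. The coefficient of
$\kappa^{\nu-1}$ in the interpolant therefore differs from $\psi(x)$ by at most
\[
 (Ud)^{\nu-1}44^d(4^m+1)100^{-d}\le(Ud)^\nu(4^m+1)2^{-d}.
\]
Some $d$ polynomial in $m+b'$ makes this at most $2^{-b'}$. All path lengths are
then polynomial, and the interpolation uses exact rational arithmetic on numbers
of polynomial length.

\paragraph{The conductances.}
Use the notation of Proposition~\ref{prop:signed}, and let $v=|V(\mathcal N)|$.
At each interpolation node, the target resistances and the gadget resistances
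lie in $[12,24]$. Both inverse reduced Laplacians thus have entries in $[0,24v]$.
Gadgets of depth $d$ change each conductance by at most $4^{-d}$. The identity
\[
 L^{-1}-\widetilde L^{-1}=L^{-1}(\widetilde L-L)\widetilde L^{-1}
\]
bounds the change in each entry of the Green matrix by
$(24v)^2|E(\mathcal N)|4^{-d}$. The change in $\Ham(g(t))$ is at most
$\nu\cdot\nu!\,(24v)^\nu$ times this bound.

Lagrange extrapolation from $0,\eta,\ldots,\Delta\eta$ to $t=1$ multiplies errors
by at most $(\Delta+1)\eta^{-\Delta}$. The determinants $\det L(t)$ at these nodes
and at $t=1$ are nonzero rationals of polynomial length. Every error is therefore
amplified by a factor with polynomially many bits, independent of $d$. A
polynomial depth $d$ and a polynomial precision in
Proposition~\ref{prop:extract} give final error at most $2^{-b}$.

\section*{AI methodology}
An AI system developed the arguments and wrote this paper, starting
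from~\cite{Aghazadeh}. No formal verification or numerical experiments were
carried out.

\end{document}
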